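\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\m}[1]{\mathit{#1}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\A}{\Rightarrow}
\newcommand{\thc}{\vdash_{\mathrm{c}}}

{\theorembodyfont{\rmfamily}
 \newtheorem{dfn}{Definition}
 \newtheorem{lem}[dfn]{Lemma}
 \newtheorem{thm}[dfn]{Theorem}
 \newtheorem{expl}{Example}}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\title{A short proof of the type-based termination criterion\\
for dependently-typed rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\it Blanqui gave a criterion, based on sized
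types, for the strong normalization of $\beta$-reduction and rewriting
in the Calculus of Constructions. We prove it by interpreting raw terms
rather than well-typed ones. The proof is self-contained and needs no
subject reduction, no transformation of subtyping derivations and no
theory of ranks. The original statement omits two conditions that its
proof uses. We show that it fails without either of them, and prove it
with them.}

\section{Introduction}

Proof assistants built on the Calculus of Constructions \cite{CH88}
compare types up to computation. The definitions added by a user should
therefore terminate, and do so in combination with $\beta$-reduction.
When definitions are given by rewrite rules, comparing subterms is often
too weak a test. Consider division:
\[\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
\m{sub}~x~\m{zero} & x & \m{div}~\m{zero}~y & \m{zero}\\
\m{sub}~\m{zero}~y & \m{zero} &
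\m{div}~(\m{succ}~x)~y & \m{succ}~(\m{div}~(\m{sub}~x~y)~y)\\
\m{sub}~(\m{succ}~x)~(\m{succ}~y) & \m{sub}~x~y
\end{array}\]
The recursive call to $\m{div}$ is harmless because $\m{sub}~x~y$ is no
bigger than $x$. Sized types \cite{HPS96,Xi02,BFGPU04} record this fact
in the type $\m{nat}^\beta\A\m{nat}^{\beta'}\A\m{nat}^\beta$ of
$\m{sub}$.

Blanqui \cite{B04} carried this method over to the Calculus of Algebraic
Constructions (CAC) \cite{B05}, which has polymorphism, dependent types
and type-level rules. His main theorem says that well-typed terms are
strongly normalizing when every rule passes a test based on the
computability closure \cite{BJO02}. The proof first eliminates
transitivity and expansion from subtyping derivations, after Chen
\cite{Chen98}, and develops the metatheory of typing. It then builds a
model on well-typed terms, whose invariance by reduction is imported
from \cite{B05}. Finally it computes the exact rank of constructor terms
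in that model. We know of no other proof for this calculus. Later works
treat simple types \cite{B18,Tak22}, dependent types without
polymorphism or sizes \cite{BGH19}, or fixpoint definitions instead of
rewriting \cite{BGP06}.

In this paper, we replace that development by three observations.
\begin{itemize}
\item[--] Raw terms can be given a partial denotation which, once
defined, is preserved by reduction. Two convertible types that both have
a denotation then have the same one, by confluence. Whether their common
reduct is typable does not matter, so the metatheory of typing is not
needed.
\item[--] Stage $\fa$ of an inductive type can be defined by asking for
the arguments of a constructor to lie at \emph{some} stage below $\fa$.
Pattern matching then yields the required sizes directly, without ranks.
\item[--] The criterion allows no recursion at the type level, since the
types of predicate symbols contain no size variable. So type-level rules
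can be interpreted one symbol at a time, and confluence shows that
overlapping rules agree.
\end{itemize}

We use Girard's reducibility candidates \cite{GLT89}, with kinds read as
function spaces as in \cite{Geu95,B05}. Interpreting raw syntax
partially is an idea of Streicher \cite{Str91}, and a partial
interpretation of types also appears in \cite{BGH19}. Our stages are a
form of inflationary iteration \cite{SD03,Abel12}, which Takahashi
\cite{Tak22} applied to simply-typed rewriting.

One caveat is needed. Read literally, the theorem of \cite{B04} is false
(Example~\ref{ex-nec}). Its proof uses two facts that its hypotheses do
not provide: that the sizes assigned to a left-hand side are not
overestimated, and that the termination measures are monotone. We assume
both. The first is a form of the minimality condition that Blanqui later
imposed for simple types \cite{B18}. Section~\ref{sec-cons} compares our
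hypotheses with the original ones in detail. Several of the latter can be
dropped, including the preservation of typing by rewriting.

\section{The calculus}

We recall the calculus of \cite{B04}. Its syntax is countable.
\emph{Size expressions} $a,b,e$ are first-order terms over size variables
and size symbols, which include $\s$ and $\infty$. They carry a
quasi-ordering $\le_{\mathcal A}$. Size symbols are interpreted by
functions on the ordinals $\fa\le\Omega$, where $\Omega$ is an uncountable
regular cardinal ($\omega_1$ in \cite{B04}). We have $\infty=\Omega$,
$\s\,\Omega=\Omega$, and $\s\,\fa=\fa+1$ for $\fa<\Omega$. A
\emph{valuation} $\nu$ maps size variables to ordinals $\le\Omega$, and
$a\le_{\mathcal A}b$ implies $a\nu\le b\nu$.

The set $\cT$ of terms is given by
\[t::=\star\mid\Box\mid x\mid C^a\mid f\mid[x:t]t\mid(x:t)t\mid tt,\]
where $[x:U]v$ is an abstraction and $(x:U)V$ a product. The letter $s$
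ranges over the sorts $\star,\Box$, and $\cV(t)$ is the set of size
variables of $t$. A \emph{kind} is a term $(\vec x:\vec T)\star$.

Each symbol $f$ has a type $\tau_f$ with no free term variable, such that
$\vdash\tau_f:s_f$. Its \emph{arity} is the number of leading products of
$\tau_f$. \emph{Predicate} symbols and variables (those of sort $\Box$)
are the ones whose type is a kind, and a \emph{predicate position} of $f$
is an argument whose type is a kind. The type of a predicate symbol has
no size variable.

A rule $f\vec l\to r$ has no size variable, and the free variables of $r$
occur in $\vec l$. As in CAC, the $l_i$ are built from variables and
symbols, and their number is at most the arity of $f$. A symbol is
\emph{defined} if it heads a rule, and \emph{constant} otherwise. The
annotated symbols $C^a$ are the constant predicate symbols. We write
$\to$ for the union of $\beta$-reduction and rewriting, $\approx$ for
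convertibility, and $\SN$ for the set of strongly normalizing terms.
Substitutions act on term variables and size variables at once, and they
preserve $\to$. Typing and subtyping are given in Figure~\ref{fig-typ},
where $\psi$ is a substitution of size variables only. Newly declared
variables are fresh.

\medskip\noindent{\bf Assumption:} $\to$ is confluent.

\begin{figure}[ht]
\caption{Subtyping and typing\label{fig-typ}}
\begin{gather*}
\text{(refl)}~T\le T\qquad
\text{(size)}~\frac{a\le_{\mathcal A}b}{C^a\vec t\le C^b\vec t}\qquad
\text{(prod)}~\frac{U'\le U\quad V\le V'}{(x:U)V\le(x:U')V'}\\
\text{(conv)}~\frac{T\approx T'\quad T'\le U'\quad U'\approx U}{T\le U}\qquad
\text{(trans)}~\frac{T\le U\quad U\le V}{T\le V}\\[3mm]
\text{(ax)}~\vdash\star:\Box\qquad
\text{(size)}~\frac{\vdash\tau_C:\Box}{\vdash C^a:\tau_C}\qquad
\text{(symb)}~\frac{\vdash\tau_g:s_g}{\vdash g:\tau_g\psi}\\
\text{(var)}~\frac{\Delta\vdash T:s}{\Delta,x:T\vdash x:T}\qquad
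\text{(weak)}~\frac{\Delta\vdash t:T\quad\Delta\vdash U:s}{\Delta,x:U\vdash t:T}\\
\text{(prod)}~\frac{\Delta\vdash U:s\quad\Delta,x:U\vdash V:s'}{\Delta\vdash(x:U)V:s'}\qquad
\text{(abs)}~\frac{\Delta,x:U\vdash v:V\quad\Delta\vdash(x:U)V:s}{\Delta\vdash[x:U]v:(x:U)V}\\
\text{(app)}~\frac{\Delta\vdash t:(x:U)V\quad\Delta\vdash u:U}{\Delta\vdash tu:V\{x\mapsto u\}}\qquad
\text{(sub)}~\frac{\Delta\vdash t:T\quad\Delta\vdash T':s\quad T\le T'}{\Delta\vdash t:T'}
\end{gather*}
\end{figure}

Each symbol $f$ has disjoint sets $\Mon^+(f)$ and $\Mon^-(f)$ of monotone
and anti-monotone arguments. For a size symbol, these sets are read off
its interpretation. They give a \emph{sign} to some positions of a term.
The root is positive. The sign passes unchanged to the codomain of a
product, the body of an abstraction, the function part of an application,
the annotation of $C^a$ and the monotone arguments of a symbol. It is
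reversed in the domain of a product and in anti-monotone arguments. Other
positions have no sign.

\section{Properties of subtyping}

We need one syntactic fact. Let $\le_0$ be the relation generated by the
subtyping rules (refl), (size) and (prod).

\begin{lem}\label{lem-dec}
If $T\le U$ then $T\to^*T'\le_0U'\mathrel{{}^*\!\!\leftarrow}U$ for some
$T',U'$.
\end{lem}

\begin{prf}
The relation $\le_0$ is transitive, by induction on derivations. Moreover,
if $T\le_0U$, a reduction step on either side can be copied on the other
side so as to preserve $\le_0$. Indeed, neither a product nor a term
$C^a\vec t$ is a redex, so the step takes place in a subterm that the two
sides share.

Write $T\unlhd U$ for the conclusion of the lemma. This relation contains
$\le_0$ and $\approx$, and is closed under (prod). It remains to see that
it is transitive, for it is then closed under (conv) too. Suppose that
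$T\to^*T_1\le_0U_1\mathrel{{}^*\!\!\leftarrow}U\to^*U_2\le_0V_2
\mathrel{{}^*\!\!\leftarrow}V$. Take a common reduct $W$ of $U_1$ and
$U_2$. Copying the two reductions gives
$T_1\to^*T_3\le_0W\le_0V_3\mathrel{{}^*\!\!\leftarrow}V_2$, so
$T\unlhd V$.
\end{prf}

\section{Strong normalization}

In this section we reduce strong normalization to the existence of a
suitable interpretation of the symbols. Some constant symbols are
\emph{constructors} (Definition~\ref{def-cons}). A \emph{constructor
term} is a constructor applied to as many arguments as its arity.

\begin{dfn}[Candidates]
A term is \emph{neutral} unless it is an abstraction, a constructor term,
or an unannotated symbol applied to fewer arguments than its arity. A
\emph{candidate} is a set $R\subseteq\SN$ that is closed under reduction
and contains every neutral term whose one-step reducts all lie in $R$.
\end{dfn}

The set $\SN$ is a candidate, and every candidate contains the variables
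and the terms $C^a$. If $t$ is neutral then $tu$ is neutral and is not a
redex.

\begin{lem}[Products]\label{lem-prod}
Let $D$ be a non-empty set, and let $R$ and $R_{u,d}$ ($u\in\cT$,
$d\in D$) be candidates, with $R_{u,d}=R_{u',d}$ whenever $u\approx u'$.
Then
\[P=\{t\mid tu\in R_{u,d}\text{ for all }u\in R\text{ and }d\in D\}\]
is a candidate. It contains $[x:U]v$ if $U\in\SN$ and
$v\{x\mapsto u\}\in R_{u,d}$ for all $u\in R$ and $d\in D$.
\end{lem}

\begin{prf}
If $t\in P$ then $tx\in\SN$, so $t\in\SN$. Closure under reduction is
clear. Let $t$ be neutral with its reducts in $P$. By induction on the
reductions of $u\in R$, the reducts $t'u$ and $tu'$ of the neutral term
$tu$ lie in $R_{u,d}$, hence so does $tu$. For the abstraction,
$v\in\SN$ because $x\in R$. By induction on the reductions of $U$, $v$
and $u$, the reducts of the neutral term $([x:U]v)u$ lie in $R_{u,d}$,
hence so does that term.
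\end{prf}

\begin{dfn}[Shapes and values]
\emph{Shapes} are given by $\kappa::=o\mid\pi$ and
$\pi::=\star\mid\kappa\A\pi$. We let $\kappa\A o$ stand for $o$. The shape
of a term is defined by $|\star|=\star$, $|(x:U)V|=|U|\A|V|$, and $|t|=o$
otherwise. So $|T|\ne o$ iff $T$ is a kind. A \emph{semantic type} is a
pair $(\kappa,R)$ of a shape and a candidate. We define disjoint non-empty
sets as follows:
\begin{itemize}
\item[--] $D_o=\{\bullet\}$;
\item[--] $D_\star$ is the set of semantic types of shape $o$, and
$D_\Box$ is the set of the other semantic types;
\item[--] $D_{\kappa\A\pi}$ is the set of functions
$\Phi:\cT\times D_\kappa\to D_\pi$ such that $\Phi(u,d)=\Phi(u',d)$
whenever $u\approx u'$.
\end{itemize}
A \emph{value} is an element of $D_\kappa$ for some shape $\kappa$. We use
two orderings. First, $d\sqsubseteq d'$ iff $d=\bullet$ or $d=d'$. Second,
$\le$ is the reflexive relation that compares semantic types of the same
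shape by inclusion, and functions of the same shape pointwise.
\end{dfn}

The symbol $\bullet$ serves both as the value of objects and as
``undefined''. If $K$ is a kind, we regard an element of $D_{|K|}$ as a
function from full argument lists $(\vec u,\vec d)$ to candidates.

\begin{dfn}[Interpretation]\label{def-int}
An \emph{interpretation} $I$ gives each constant predicate symbol $C$ a
$\le$-increasing family $(I_C^\fa)_{\fa\le\Omega}$ in $D_{|\tau_C|}$. It
gives some of the defined predicate symbols $F$ a value
$I_F\in D_{|\tau_F|}$, and every remaining symbol $f$ the value
$I_f=\bullet$. These values must \emph{respect polarities}: the resulting
candidate can only grow when an argument $(u_i,d_i)$ is replaced by any
$(u_i',d_i')$ with $d_i\le d_i'$ and $i\in\Mon^+$, or with $d_i\ge d_i'$
and $i\in\Mon^-$.

An \emph{assignment} $\rho=(\theta,\xi,\nu)$ consists of a substitution, a
map from term variables to values, and a valuation. So it gives each term
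variable a term and a value, and each size variable an expression and an
ordinal. Updates are written $\rho[x\mapsto u,d]$ and
$\rho[\alpha\mapsto e,\fb]$. The \emph{denotation} $\I t_\rho$ of an
arbitrary term is defined by induction on $t$:
\begin{itemize}
\item[--] $\I s_\rho=(s,\SN)$, $\I x_\rho=x\xi$,
$\I{C^a}_\rho=I_C^{a\nu}$ and $\I f_\rho=I_f$.
\item[--] $\I{tu}_\rho=\I t_\rho(u\theta,d)$ if
$\I t_\rho\in D_{\kappa\A\pi}$, $d\in D_\kappa$ and
$d\sqsubseteq\I u_\rho$. There is at most one such $d$.
\item[--] $\I{[x:U]v}_\rho$ is the function
$(u,d)\mapsto\I v_{\rho[x\mapsto u,d]}$ on $\cT\times D_\kappa$, if
$\I U_\rho$ is a semantic type of shape $\kappa$ and this function lies in
some $D_{\kappa\A\pi}$.
\item[--] $\I{(x:U)V}_\rho=(\kappa\A\kappa',P)$, with $P$ as in
Lemma~\ref{lem-prod} for $D=D_\kappa$. This requires that
$\I U_\rho=(\kappa,R)$ and all the
$\I V_{\rho[x\mapsto u,d]}=(\kappa',R_{u,d})$ ($u\in\cT$, $d\in D_\kappa$)
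be semantic types, with $R_{u,d}$ invariant by conversion of $u$.
\item[--] In all other cases, $\I t_\rho=\bullet$.
\end{itemize}
We write $t\in\I T_\rho$ if $\I T_\rho$ is a pair whose candidate contains
$t$.
\end{dfn}

Two facts follow by induction on terms. The denotation $\I t_\rho$ depends
only on what $\rho$ and $I$ give to the free variables, size variables and
symbols of $t$. And if $\I T_\rho$ is a semantic type, then its shape is
$|T|$, since a term that is neither a sort nor a product denotes a value.

\begin{lem}[Substitution]\label{lem-subs}
Let $\sigma$ be a substitution, $\rho=(\theta,\xi,\nu)$ and
$\rho'=(\theta',\xi',\nu')$. Suppose that $x\theta'\approx x\sigma\theta$
and $x\xi'\sqsubseteq\I{x\sigma}_\rho$ for the free variables $x$ of $t$,
and that $\alpha\theta'=\alpha\sigma\theta$ and
$\alpha\nu'=\alpha\sigma\nu$ for $\alpha\in\cV(t)$. Then
$\I t_{\rho'}\sqsubseteq\I{t\sigma}_\rho$.
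\end{lem}

\begin{prf}
By induction on $t$. Sorts, variables and symbols are immediate. Otherwise
we may assume that a clause other than the last defines $\I t_{\rho'}$.
Under a binder, take the bound variable fresh and update both assignments
by the same $(u,d)$. By induction, every denotation other than $\bullet$
that the clause uses is unchanged for $t\sigma$ under $\rho$. In an
application, the two instances $u\theta'$ and $u\sigma\theta$ of the
argument are convertible. So the same clause gives the same result.
\end{prf}

Taking the identity for $\sigma$, we see that $\I t_\rho$ does not change
when the terms of $\theta$ are converted. So the two invariance provisos
in Definition~\ref{def-int} always hold.

\begin{lem}[Monotony]\label{lem-mon}
Suppose that each term or size variable on which $\rho$ and $\rho'$ differ
is of one of two sorts. Either its value increases (for $\le$) from $\rho$
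to $\rho'$ and it occurs only positively in $t$, or its value decreases
and it occurs only negatively in $t$. Then $\I t_\rho\le\I t_{\rho'}$.
\end{lem}

\begin{prf}
By induction on $t$. Since $\le$ preserves shapes, the same clause applies
on both sides. A subterm without sign contains none of these variables, so
it has the same instance and the same denotation on both sides.
Abstractions, and applications not headed by a symbol, thus follow from
the induction hypothesis, as $\le$ is pointwise. For a product, use the
induction hypothesis with $\rho$ and $\rho'$ exchanged on the domain: $P$
grows when $R$ shrinks and the $R_{u,d}$ grow. For $f\vec t$ and
$C^a\vec t$, use it on the arguments that have a sign. We conclude because
$I$ respects polarities and, for $C^a$, because $a\nu\le a\nu'$.
\end{prf}

We call $I$ \emph{sound} if
$\I{l\sigma}_\rho\sqsubseteq\I{r\sigma}_\rho$ for all rules $l\to r$ and
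all $\sigma,\rho$. This is automatic for a rule whose head has the value
$\bullet$.

\begin{lem}[Invariance]\label{lem-inv}
Let $I$ be sound.
\begin{enumerate}
\item If $t\to t'$ then $\I t_\rho\sqsubseteq\I{t'}_\rho$. Hence two
convertible terms have the same denotation, unless one of them denotes
$\bullet$.
\item If $T\le T'$, $\I T_\rho=(\kappa,R)$ and
$\I{T'}_\rho=(\kappa',R')$, then $\kappa=\kappa'$ and $R\subseteq R'$.
\end{enumerate}
\end{lem}

\begin{prf}
(1) If $\I{([x:U]v)u}_\rho\ne\bullet$, then it is
$\I v_{\rho[x\mapsto u\theta,d]}$ with $d\sqsubseteq\I u_\rho$, which is
$\I{v\{x\mapsto u\}}_\rho$ by Lemma~\ref{lem-subs}. A rewrite step at the
root is covered by soundness. A step below the root follows by induction,
because each clause is monotone for $\sqsubseteq$ and uses argument terms
only up to conversion. The second claim follows by confluence.

(2) By (1) and Lemma~\ref{lem-dec}, we may assume $T\le_0T'$, and we argue
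by induction on this derivation. For (size), the family $I_C$ is
increasing. For (prod), both denotations come from the product clause, so
the induction hypothesis applies to the domains and, for each $(u,d)$, to
the codomains.
\end{prf}

To treat typing and the computability closure together, we allow
derivations \emph{over} a fixed environment $\Gamma$. They may use the
additional rule
\[\text{(hyp)}~\frac{\vdash x\Gamma:s}{\vdash x:x\Gamma}\quad
(x\in\dom(\Gamma)),\]
where $x\Gamma$ is the type of $x$ in $\Gamma$. Ordinary typing is the case
where $\Gamma$ is empty.

An assignment $\rho$ \emph{fits} an environment if $x\xi\in D_{|T|}$ for
each declaration $x:T$. It \emph{satisfies} the environment if, moreover,
$x\theta\in\I T_\rho$ whenever $\I T_\rho$ is a semantic type. A pair
$(g,\nu)$ is \emph{computable} if $g\in\I{\tau_g}_\rho$ for every $\rho$
with valuation $\nu$.

\begin{thm}[Adequacy]\label{thm-adeq}
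Let $I$ be sound. Consider a derivation of $\Delta\vdash t:T$ over
$\Gamma$ in which no predicate symbol introduced by (symb) has the value
$\bullet$, and let $\rho=(\theta,\xi,\nu)$.
\begin{enumerate}
\item If $\rho$ fits $\Gamma,\Delta$, then $\I T_\rho$ is a pair
$(\kappa,R)$ and $\I t_\rho\in D_\kappa$. Here $\kappa$ is a shape or
$\Box$.
\item If $\rho$ satisfies $\Gamma,\Delta$, and $(g,\psi\nu)$ is computable
for each use $g:\tau_g\psi$ of (symb), then $t\theta\in\I T_\rho$.
\end{enumerate}
\end{thm}

\begin{prf}
By induction on the derivation. By (1), a premise of the form $W:s$ makes
$\I W_\rho$ a semantic type of shape $|W|$. With this remark, (ax), (size),
(var), (hyp) and (weak) are immediate, and (sub) is
Lemma~\ref{lem-inv}(2).

{\bf (symb)} The assignment $\rho'=(\psi\theta,\xi,\psi\nu)$ fits $\Gamma$,
so $\I{\tau_g}_{\rho'}$ is a semantic type of shape $|\tau_g|$. It equals
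$\I{\tau_g\psi}_\rho$ by Lemma~\ref{lem-subs}. Now $I_g\in D_{|\tau_g|}$
gives (1), and computability gives (2).

{\bf (prod)} Let $\I U_\rho=(\kappa,R)$. For all $u\in\cT$ and
$d\in D_\kappa$, the assignment $\rho[x\mapsto u,d]$ fits the extended
environment. So $V$ denotes under it an element of $D_{s'}$ of shape $|V|$.
The product clause therefore applies, and yields an element of $D_{s'}$.
For (2), $U\theta\in\SN$, and taking $u=x$ gives $V\theta\in\SN$.

{\bf (abs)} By the second premise, the product clause applies to $(x:U)V$.
We keep its notations. By the first premise,
$\I v_{\rho[x\mapsto u,d]}\in D_{\kappa'}$ for all $u,d$. So the
abstraction denotes an element of $D_{\kappa\A\kappa'}$, namely $\bullet$
if $\kappa'=o$. For (2), the second premise gives $U\theta\in\SN$, and the
first gives $v\theta\{x\mapsto u\}\in R_{u,d}$ for $u\in R$. We conclude by
Lemma~\ref{lem-prod}.

{\bf (app)} The product clause applies to $(x:U)V$. We have
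$\I t_\rho\in D_{\kappa\A\kappa'}$ and $d=\I u_\rho\in D_\kappa$, so
$\I{tu}_\rho\in D_{\kappa'}$. By Lemma~\ref{lem-subs},
$\I{V\{x\mapsto u\}}_\rho=(\kappa',R_{u\theta,d})$. For (2),
$t\theta\in P$ and $u\theta\in R$, so $(tu)\theta\in R_{u\theta,d}$.
\end{prf}

\section{Constructor-based systems}\label{sec-cons}

We now state the criterion. Symbols are compared by a \emph{precedence}
$\le_{\mathcal F}$, a quasi-ordering whose strict part $<_{\mathcal F}$ is
well-founded. We write $\simeq$ for its equivalence. Each rule comes with
an environment $\Gamma$ and a size substitution $\varphi$. From now on,
$\alpha$ is a fixed size variable.

\begin{dfn}[Constructor-based system]\label{def-cons}
Each constant predicate symbol $C$ has a set of \emph{constructors}. These
are constant symbols $c:(\vec y:\vec U)C^{\s\alpha}\vec v$, each with a set
$\Acc(c)$ of accessible arguments. For $j\in\Acc(c)$, we require:
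\begin{itemize}
\item[--] Each predicate symbol in $U_j$ is either $<_{\mathcal F}C$, or is
a constant $\simeq C$ annotated by $\alpha$. There is no other occurrence
of a size variable in $U_j$.
\item[--] Each predicate variable $y$ free in $U_j$, called a
\emph{parameter} of $c$, is $v_{\iota_y}$ for some predicate position
$\iota_y$ of $C$. If $\iota_y\in\Mon^\delta(C)$, then $y$ occurs in $U_j$
with sign $\delta$ only.
\end{itemize}
For each rule $F\vec l\to r$ of a predicate symbol $F$, we require:
\begin{itemize}
\item[--] The predicate symbols of $r$ are $\le_{\mathcal F}F$.
\item[--] Each free predicate variable of $r$ is $l_i$ for some predicate
position $i$.
\item[--] If $i\in\Mon^\delta(F)$, then $i$ is a predicate position and
$l_i$ is a variable that occurs in $r$ with sign $\delta$ only.
\end{itemize}
\end{dfn}

\begin{dfn}[Measures]
Each symbol $f$ has a \emph{measure} $m_f$, a function from valuations to a
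well-founded ordered set shared by the symbols equivalent to $f$. It
depends only on the variables in $\cV(\tau_f)$. We let
$(g,\mu)\prec(f,\nu)$ iff $g<_{\mathcal F}f$, or $g\simeq f$ and
$m_g(\mu)<m_f(\nu)$. The measure is \emph{monotone} if
$m_f(\mu)\le m_f(\nu)$ whenever $\mu\le\nu$ on $\cV(\tau_f)$.
\end{dfn}

In \cite{B04}, $m_f(\nu)$ is a function of the annotations of the arguments
of $f$, evaluated at $\nu$. Lexicographic and multiset comparisons of size
variables are monotone.

\begin{dfn}[Accessibility]
Let $c:(\vec y:\vec U)C^{\s\alpha}\vec v$ be a constructor, $j\in\Acc(c)$
and $\sigma=\{\vec y\mapsto\vec u\}$. If $w_{\iota_y}=y\sigma$ for each
parameter $y$ of $c$, we write
\[c\,\vec u:C^\alpha\vec w\ \rhd\ u_j:U_j\sigma.\]
If $\cV(t)=\cV(\vec w)=\emptyset$, a \emph{path} from $t:C^a\vec w$ to
$u:W$ is a sequence $t:C^\alpha\vec w\rhd^ku:W$ with $k\ge0$. We call $k$
its \emph{length} and $a$ its \emph{annotation}. Note that
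$\cV(W)\subseteq\{\alpha\}$.
\end{dfn}

\begin{dfn}[Termination criterion]\label{def-crit}
Consider a rule $(f\vec l\to r,\Gamma,\varphi)$. Write
$\tau_f=(\vec x:\vec T)U$ with $|\vec x|=|\vec l|$, and let
$\gamma=\{\vec x\mapsto\vec l\}$. The \emph{paths of the rule} are those
from some $l_i:T_i\gamma$. We have $\dom(\varphi)\subseteq\cV(\tau_f)$. The
variables in the range of $\varphi$, and the $\varepsilon_x$ below, are
named apart from $\cV(\tau_f)$.

The \emph{computability closure} $\thc$ is typing over $\Gamma$, with
(symb) restricted to the $g:\tau_g\psi$ such that
$(g,\psi\nu)\prec(f,\varphi\nu)$ for every $\nu$ that is $<\Omega$ on the
variables in the range of $\varphi$. The conditions on the rule are:
\begin{itemize}
\item Accessibility: each $x\in\dom(\Gamma)$ is either \emph{direct} or
\emph{accessed}. A direct variable is some $l_i$, with $x\Gamma=T_i\gamma$.
An accessed variable comes with a size variable $\varepsilon_x$ and a path
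of the rule to $x:W_x$, of length $k_x$ and annotation $a_x$, such that
$x\Gamma=W_x\{\alpha\mapsto\varepsilon_x\}$.
\item Linearity: no size variable occurs in the types of two accessed
variables.
\item Closure: $\thc r:U\varphi\gamma$.
\item Positivity: the variables of $\dom(\varphi)$ occur only positively
in $U$.
\item Safeness: the $l_i$ at predicate positions are distinct variables of
$\Gamma$, with $|l_i\Gamma|=|T_i|$. If $f$ is a predicate symbol, each of
them occurs only once in $\vec l$.
\item Minimality: for each $\beta\in\dom(\varphi)$, either
\begin{itemize}
\item[(a)] $\beta\varphi=\s^{k_x}\varepsilon_x$ for an accessed $x$ with
$a_x=\beta$ and $\varepsilon_x\in\cV(x\Gamma)$; or
\item[(b)] $\beta\varphi$ shares no variable with $\Gamma$, and its value
when all variables are $0$ is either $0$ or at most the length of a path of
the rule with annotation $\beta$.
\end{itemize}
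\end{itemize}
\end{dfn}

\begin{expl}[Division]
Take a size constant $0$, $\m{zero}:\m{nat}^0$ and
$\m{succ}:\m{nat}^\alpha\A\m{nat}^{\s\alpha}$. Give $\m{sub}$ and $\m{div}$
the type $\m{nat}^\beta\A\m{nat}^{\beta'}\A\m{nat}^\beta$ and the measure
$\nu\mapsto\beta\nu$. For the recursive rule of $\m{div}$, take
$\Gamma=x:\m{nat}^\varepsilon,y:\m{nat}^{\varepsilon'}$ and
$\varphi=\{\beta\mapsto\s\varepsilon,\beta'\mapsto\varepsilon'\}$.
Minimality holds by (a). The recursive call has
$\beta\psi=\varepsilon$, and $\varepsilon\nu<\varepsilon\nu+1$. In the rules
with a pattern $\m{zero}$, the size of that argument is mapped to $0$, and
(b) applies.
\end{expl}

Minimality and the monotony of measures are the two conditions that we add
to \cite{B04}. The computability proof given there needs a valuation $\nu$
for $\Gamma$ such that $\varphi\nu$ is at most the valuation $\mu$ of the
call. It checks this only at the annotations $a_x$, and takes the
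$\varepsilon_x$ to be distinct. In the situation so treated, minimality
holds. The proof then applies the induction hypothesis for $(f,\mu)$ to
pairs below $(f,\varphi\nu)$, which requires monotony. Neither condition
can be left out.

\begin{expl}[The added conditions are necessary]\label{ex-nec}
Let $f:\m{nat}^\beta\A\m{nat}^\infty$ with $\m{zero}<_{\mathcal F}f$, and
consider the looping rule $f~\m{zero}\to f~\m{zero}$ with $\Gamma$ empty.
It preserves confluence and typing. Each of the following choices meets all
the conditions of \cite{B04}.
\begin{itemize}
\item[--] Take $\beta\varphi=\s0$, $\beta\psi=0$ and $m_f(\nu)=\beta\nu$.
The measure is monotone, but minimality fails.
\item[--] Take $\beta\varphi=0$ and $\beta\psi=\infty$, with $m_f(\nu)=1$
if $\beta\nu=0$ and $m_f(\nu)=0$ otherwise. Minimality holds, but the
measure is not monotone.
\end{itemize}
\end{expl}

We have also spelled out five points that the argument of \cite{B04}
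presupposes.
\begin{itemize}
\item[--] Where it excludes symbols greater than $C$ or $F$, its induction
on the precedence needs incomparable ones to be excluded too.
\item[--] Its interpretation of an accessible type gives a value to no size
variable other than $\alpha$.
\item[--] Its parameters occur positively, so they cannot be passed at an
anti-monotone position.
\item[--] Its computability proof ends by using positivity for every
variable that $\varphi$ instantiates.
\item[--] Its closure is meant to be a subsystem of typing in $\Gamma$. So
environments are well formed, and the types in $\Gamma$ are not
instantiated. Its rule for applied symbols is then a combination of (symb)
or (hyp) with (weak) and (app).
\end{itemize}

In every other respect, our hypotheses follow from the original ones. We do
not require rewriting to preserve typing, recursive occurrences in
constructor types to be positive, or paths to go through finitely branching
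constructors. We do not require left-hand sides to be well typed either.
When they are, the equality of shapes in safeness follows from
Theorem~\ref{thm-adeq}(1). Direct variables are an extension, and measures
need to decrease for fewer valuations. A constant whose result annotation
is not $\s\alpha$ makes nothing accessible in \cite{B04}, so we need not
count it as a constructor. Finally, the last clause of safeness is vacuous
under the original conditions. There, a variable can be accessible only if
$\tau_f$ has a size variable, so a type-level rule has no predicate
argument.

\section{Termination proof}

We now assume that the system is constructor-based, that measures are
monotone, and that all rules satisfy Definition~\ref{def-crit}. We build
the interpretation, show that paths preserve computability, and deduce that
all symbols are computable. In this section, $\Omega$ is taken to be
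greater than the cardinality of the set of values.
Section~\ref{sec-small} removes this assumption.

Let $c:(\vec y:\vec U)C^{\s\alpha}\vec v$ be a constructor, and let
$\vec d$ be values for the arguments of $C$. A \emph{witness} for
$c\,\vec t$ at $\vec d$ is a pair $(e,\fb)$ such that $t_j\in\I{U_j}_\rho$
for all $j\in\Acc(c)$. Here $\rho$ gives $\alpha$ the expression $e$ and
the ordinal $\fb$, and gives $\vec y$ the terms $\vec t$. It gives each
parameter $y$ the value $d_{\iota_y}$, and the other variables the value
$\bullet$.

\begin{lem}[Interpretation of predicate symbols]\label{lem-model}
There is a sound interpretation in which no predicate symbol has the value
$\bullet$, and in which
\[I_C^\fa(\vec u,\vec d)=\left\{t\in\SN~\middle|~
\begin{array}{l}
\text{each constructor term $c\,\vec t$ of $C$ with $t\to^*c\,\vec t$}\\
\text{has a witness $(e,\fb)$ at $\vec d$ with $\fb<\fa$}
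\end{array}\right\}.\tag{$*$}\]
Moreover, for each $C$ there is $\lambda_C<\Omega$ such that
$I_{C'}^\fa=I_{C'}^{\lambda_C}$ for all constant $C'\simeq C$ and all
$\fa\ge\lambda_C$.
\end{lem}

\begin{prf}
The measure of a predicate symbol is constant, since its type has no size
variable. For predicate symbols, let $G\lessdot F$ if $G<_{\mathcal F}F$,
or if $G\simeq F$, $F$ is defined, and either $G$ is constant or
$m_G<m_F$. This is a well-founded ordering. We define the values by
induction on it, treating equivalent constants together. At each step, we
compute denotations in the interpretation $J$ made of the values already
defined below the current step. In $J$, the other constants and stages have
the constant value $\SN$, and the other defined symbols have the value
$\bullet$.

\smallskip\noindent{\bf Constant symbols.} Equation $(*)$ is a definition
by induction on $\fa$, since a witness $(e,\fb)$ refers only to smaller
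symbols and to stage $\fb$ of the current ones. The set it defines is a
candidate, because constructor terms are not neutral. It increases with
$\fa$. It respects polarities, because by Lemma~\ref{lem-mon} a witness
remains one when $\vec d$ changes in the allowed directions.

There are fewer than $\Omega$ triples $(C',\vec d,t)$. So, for some
$\lambda_C<\Omega$, stages $\lambda_C$ and $\lambda_C+1$ coincide on the
whole class. All later stages then coincide with them, by induction: in a
witness, an ordinal $\fb\ge\lambda_C$ can be replaced by $\lambda_C$, since
$\alpha$ only annotates symbols of the class.

\smallskip\noindent{\bf Defined symbols.} Call $\rho$ \emph{adapted} to a
rule $F\vec l\to r$ if $l_i\xi\in D_{|T_i|}$ at the predicate positions,
and all other variables have the value $\bullet$. We shall ensure that
\[\I{F\vec l}_\rho=\I r_\rho\quad\text{for every adapted }\rho.\tag{$**$}\]
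This implies soundness for the rule. Indeed, if
$\I{F\vec l\sigma}_\rho\ne\bullet$, then it is $I_F$ applied to pairs
$(l_i\sigma\theta,d_i)$ with $d_i\sqsubseteq\I{l_i\sigma}_\rho$. Let
$\rho'=(\sigma\theta,\xi',\sigma\nu)$ be the adapted assignment with
$l_i\xi'=d_i$ at the predicate positions. Then, by Lemma~\ref{lem-subs},
$\I{F\vec l\sigma}_\rho=\I{F\vec l}_{\rho'}=\I r_{\rho'}
\sqsubseteq\I{r\sigma}_\rho$.

In the derivation of $\thc r:U\varphi\gamma$, the predicate symbols
introduced by (symb) are $\lessdot F$. They include the defined predicate
symbols of $r$. The constant predicate symbols of $r$ are $\lessdot F$ by
Definition~\ref{def-cons}. So $(**)$ involves only $F$ and symbols below
it, and remains true once it is established. In particular, $J$ is sound
when we come to define $I_F$.

An adapted $\rho$ can be made to fit $\Gamma$ by changing the values of
variables that are not free in $r$. Hence $\I r_\rho\in D_{|U|}$, by
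Theorem~\ref{thm-adeq}(1) and $|U\varphi\gamma|=|U|$.

Let $(\vec u,\vec d)$ be a full list of $n$ arguments for $F$. A
\emph{match} is a rule $Fl_1\ldots l_m\to r$ together with an adapted
$\rho$, such that $l_i\theta\approx u_i$ for all $i\le m$, and
$l_i\xi=d_i$ at the predicate positions $i\le m$. Its \emph{result} is
$\I r_\rho(u_{m+1},d_{m+1})\ldots(u_n,d_n)\in D_\star$.

We claim that any two matches have the same result. Let $w_i$ be a fresh
variable if $i$ is a predicate position, and let $w_i=u_i$ otherwise. Let
$\rho_0$ give each fresh variable $w_i$ the term $u_i$ and the value $d_i$,
and let its substitution be the identity elsewhere. Given a match, let
$\sigma$ be $\theta$ modified so that $l_i\sigma=w_i$ at the predicate
positions. These $l_i$ occur only once in $\vec l$, so
$l_i\sigma\approx w_i$ for all $i\le m$. Hence
\[F\vec w\ \approx\ r\sigma\,w_{m+1}\ldots w_n.\]
By Lemma~\ref{lem-subs}, the term on the right denotes under $\rho_0$ the
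result of the match. The terms obtained from two matches are convertible,
so the claim follows from Lemma~\ref{lem-inv}(1) for $J$.

We let $I_F(\vec u,\vec d)$ be this common result, or $\SN$ if there is no
match. It is invariant by conversion of $\vec u$, and $(**)$ holds by
construction. If we change $(u_i,d_i)$ at some $i\in\Mon^\delta(F)$, the
matches before and after the change correspond to each other, by updating
$\rho$ at the variable $l_i$. This variable occurs in $r$ with sign
$\delta$ only, so $I_F$ respects polarities by Lemma~\ref{lem-mon}.
\end{prf}

We fix this interpretation.

\begin{lem}[Correctness of accessibility]\label{lem-acc}
Suppose that there is a path of length $k$ from $t:C^a\vec w$ to $u:W$, and
that $t\theta\in\I{C^a\vec w}_\rho$. Then
$u\theta\in\I W_{\rho[\alpha\mapsto e,\fb]}$ for some $e$ and some
$\fb<\Omega$ with $\fb+k\le a\nu$.
\end{lem}

\begin{prf}
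By induction on $k$. For $k=0$, take $\fb=\min(a\nu,\lambda_C)$ and any
$e$. Otherwise, let $c\,\vec u:C'^\alpha\vec w'\rhd u_j:U_j\sigma$ be the
last step. By induction, $(c\,\vec u)\theta$ lies in the denotation of
$C'^\alpha\vec w'$ under some $\rho'=\rho[\alpha\mapsto e',\fb']$ with
$\fb'<\Omega$ and $\fb'+(k-1)\le a\nu$. This denotation is $I_{C'}^{\fb'}$
applied to values $\vec d$ with $d_i\sqsubseteq\I{w'_i}_{\rho'}$. By $(*)$,
$(c\,\vec u)\theta$ has a witness $(e,\fb)$ at $\vec d$ with $\fb<\fb'$. So
$\fb+k\le a\nu$. The terms $\vec u$ have no size variable, and
$w'_{\iota_y}=y\sigma$ for each parameter $y$. Hence Lemma~\ref{lem-subs}
turns the witness condition for $j$ into
$u_j\theta\in\I{U_j\sigma}_{\rho[\alpha\mapsto e,\fb]}$.
\end{prf}

\begin{lem}[Computability of symbols]\label{lem-symb}
For each unannotated symbol $f$ and each $\mu$, the pair $(f,\mu)$ is
computable.
\end{lem}

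\begin{prf}
By induction on $\prec$. Let $\tau_f=(x_1:T_1)\ldots(x_n:T_n)U_0$, where
$n$ is the arity of $f$. By Theorem~\ref{thm-adeq}(1), $\tau_f$ always
denotes a semantic type. So we must show that $f\vec t\in\I{U_0}_\rho$
whenever $\rho=(\theta,\xi,\mu)$ satisfies $\vec x:\vec T$ and
$t_i=x_i\theta$. We use a second induction, on the reductions of
$\vec t\in\SN$. Reducing some $t_i$ changes no denotation, and gives an
assignment that still satisfies $\vec x:\vec T$. So the resulting reducts of
$f\vec t$ lie in $\I{U_0}_\rho$.

Suppose that $f$ is a constructor, with $U_0=C^{\s\alpha}\vec v$. Then
$\I{U_0}_\rho$ is $I_C^{(\s\alpha)\mu}$ applied to values $\vec d$ with
$d_{\iota_y}=y\xi$ for each parameter $y$. By $(*)$, it only remains to find
a witness for $f\vec t$ itself. The pair
$(\alpha\theta,\min(\alpha\mu,\lambda_C))$ is one, and its ordinal is below
$(\s\alpha)\mu$.

Otherwise $f\vec t$ is neutral, and it remains to consider its reducts
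$r\sigma\,t_{m+1}\ldots t_n$, where $(fl_1\ldots l_m\to r,\Gamma,\varphi)$
is a rule and $t_i=l_i\sigma$ for $i\le m$. With the notations of
Definition~\ref{def-crit}, it suffices to show that $r\sigma\in\I U_\rho$.

Let $\rho_0$ agree with $\rho$ on size variables and with $\sigma$ on term
variables. Let it give $l_i$ the value $x_i\xi$ at the predicate positions,
and choose its other values so that it fits $\Gamma$. Safeness makes this
possible. By Lemma~\ref{lem-subs},
$l_i\sigma\in\I{T_i}_\rho=\I{T_i\gamma}_{\rho_0}$. So Lemma~\ref{lem-acc}
applies to every path of the rule. For each accessed $x$, it gives $e_x$ and
$\fb_x<\Omega$ such that
\[x\sigma\in\I{W_x}_{\rho_0[\alpha\mapsto e_x,\fb_x]}
\qquad\text{and}\qquad\fb_x+k_x\le a_x\mu.\]

Let $\rho_1=(\theta_1,\xi_1,\nu)$ agree with $\rho_0$ on term variables and
on $\cV(\tau_f)$. Let it give $\varepsilon_x$ the pair $(e_x,\fb_x)$ whenever
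$\varepsilon_x\in\cV(x\Gamma)$, which is unambiguous by linearity. Let it
give all other size variables the ordinal $0$. Then $\rho_1$ satisfies
$\Gamma$. This is clear for direct variables, and follows from
Lemma~\ref{lem-subs} for accessed ones.

Next, $\beta\varphi\nu\le\beta\mu$ for all $\beta\in\cV(\tau_f)$. Outside
$\dom(\varphi)$, the two sides are equal. In case (a) of minimality,
$\beta\varphi\nu=\fb_x+k_x\le\beta\mu$. In case (b), $\nu$ is $0$ on the
variables of $\beta\varphi$, and every path with annotation $\beta$ has
length at most $\beta\mu$ by Lemma~\ref{lem-acc}.

Since $m_f$ is monotone, $m_f(\varphi\nu)\le m_f(\mu)$. Moreover, $\nu$ is
$<\Omega$ on the variables in the range of $\varphi$. So each use
$g:\tau_g\psi$ of (symb) in the closure satisfies $(g,\psi\nu)\prec(f,\mu)$,
and $(g,\psi\nu)$ is computable by the first induction hypothesis.
Theorem~\ref{thm-adeq}(2) now gives $r\sigma\in\I{U\varphi\gamma}_{\rho_1}$.

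Finally, let $\rho_2$ be $\rho$ with each $\beta\in\dom(\varphi)$ updated to
$(\beta\varphi\theta_1,\beta\varphi\nu)$. By positivity and
Lemma~\ref{lem-mon}, $\I U_{\rho_2}\le\I U_\rho$. In particular
$\I U_{\rho_2}\ne\bullet$, so it equals $\I{U\varphi\gamma}_{\rho_1}$ by
Lemma~\ref{lem-subs}. Hence $r\sigma\in\I U_\rho$.
\end{prf}

\begin{thm}[Strong normalization]\label{thm-sn}
Consider a constructor-based system with monotone measures, whose rules
satisfy Definition~\ref{def-crit}, and such that $\to$ is confluent. If
$\Delta\vdash t:T$, then $t\in\SN$.
\end{thm}

\begin{prf}
Let $\rho$ fit $\Delta$ and have the identity as its substitution.
Candidates contain the variables, so $\rho$ satisfies $\Delta$. By
Lemmas~\ref{lem-model} and~\ref{lem-symb} and Theorem~\ref{thm-adeq}, $t$
belongs to a candidate.
\end{prf}

\section{Conclusion}

The correctness of the criterion rests on the fact that a denotation, once
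defined, survives reduction. Typing is used only through the single
induction of Theorem~\ref{thm-adeq}. As a by-product, the preservation of
typing by rewriting, for which \cite{B04} leaves the search for sufficient
conditions open, plays no part in termination. Type-level rules may also
overlap, provided that the system is confluent.

Two limitations of the original criterion remain: predicate symbols cannot
be recursive, and accessibility goes only through constructors annotated by
a successor. The second has been lifted for simple types in \cite{B18}.
Lifting the first would require Lemmas~\ref{lem-model} and~\ref{lem-symb} to
be proved simultaneously.

\section{Small size models}\label{sec-small}

We used the largeness of $\Omega$ only to obtain $\lambda_C<\Omega$. In
\cite{B04}, it is taken for granted that the iteration stops by $\omega_1$.
Size algebras and measures that are defined uniformly on ordinals, such as
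$\s$ and $\infty$ with lexicographic or multiset comparisons, let us simply
choose $\Omega$ large. To cover an arbitrary model on $\omega_1+1$, or on
$\Omega+1$ for any uncountable regular $\Omega$, we make the set of values
small instead.

We use the following consequence of reflection and the
L\"owenheim--Skolem theorem \cite[Ch.~IV, \S7]{Kun80}. For every finite set
of axioms of ZFC and every transitive set $X$, these axioms have a
transitive model $M\supseteq X$ of cardinality at most $\max(\omega,|X|)$.
Let $X$ contain the syntactic data of the system, the ordering $\lessdot$,
and the table of the values of closed size expressions, with a token in
place of $\Omega$. The table is countable and $\Omega$ is regular, so we can
have $|X|<\Omega$, and hence $|M|<\Omega$. Take enough axioms for the
recursive definitions of this paper.

Now admit only the candidates and functions that belong to $M$. There are
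fewer than $\Omega$ values. All our proofs apply unchanged, provided that
the values they construct belong to $M$. Conversion and $\SN$ are absolute
for $M$, and there are two constructions to check.
\begin{itemize}
\item[--] A denotation $\I t_\rho$ is definable in $M$ from finitely many
elements of $M$. These are the terms, size expressions and values that
$\rho$ gives to the variables of $t$, and the values $I_C^{a\nu}$ and $I_F$
of the symbols occurring in $t$.
\item[--] The recursion of Lemma~\ref{lem-model} consults the size model
only through the table, because the annotations in $U_j$ and $r$ are
$\alpha$ or closed. So it can be run in $M$, with $\Omega$ and the token
replaced by an ordinal $\Omega'$ that $M$ regards as a cardinal above the
number of values and the ordinals of the table. The stages become constant
before $\Omega'$, and $\Omega'<\Omega$. By induction on $\lessdot$ and on
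$\fa$, our $I_F$ is the one computed in $M$, and our $I_C^\fa$ is the stage
$\min(\fa,\Omega')$ computed in $M$.
\end{itemize}
Theorem~\ref{thm-sn} therefore holds for every uncountable regular
$\Omega$, and in particular for $\omega_1$.

\end{document}
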